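\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace}
\usepackage[colorlinks]{hyperref}

\title{CAT(0) spaces and inner amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exs}[thm]{Example}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We locate the conjugation invariant means of a group acting on a \cat space. If the space is complete and finite dimensional, and no finite index subgroup preserves a point or a round circle at infinity, then all these means concentrate on the stabilizer of a common point. This extends a theorem of Duchesne, Tucker-Drob and Wesolek from irreducible cube complexes to all finite dimensional \cat spaces. We show that the statement fails in infinite dimension, already for cube complexes, and we replace it by a dichotomy that holds for every action on every complete \cat space.

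As an application, we determine which \cat groups are inner amenable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a discrete group $G$ \textbf{inner amenable} when some conjugation invariant mean on $G$ vanishes on finite sets. The notion goes back to the work of Effros \cite{Ef} on central sequences in group von Neumann algebras. An effective way to decide whether it holds is to find out where the conjugation invariant means live. Tucker-Drob \cite{TD} did this for linear groups, and Duchesne, Tucker-Drob and Wesolek \cite{DTW} did it for groups acting on finite dimensional \cat cube complexes. This article treats groups acting on general \cat spaces. Actions are by isometries, and they are not assumed proper or cocompact unless we say so.

\subsection{Groups acting on finite dimensional \cat spaces}
A \textbf{round circle} in the visual boundary $\partial X$ of a \cat space is a subset that is isometric, for the angular metric, to the boundary of the Euclidean plane. We call an action of $G$ on $X$ \textbf{elementary} if some finite index subgroup of $G$ preserves a point or a round circle in $\partial X$. The stabilizer of a point $x$ is written $G_x$.

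\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $G$ act non-elementarily on a complete finite dimensional \cat space $X$. Then the $G$-invariant convex set
\[
X_0\defeq\{x\in X\mid m(G_x)=1\text{ for all conjugation invariant means $m$ on $G$}\}
\]
is nonempty. For a cellular action on a polyhedral complex with finitely many isometry types of cells, it is also closed.
\end{thm}

The main theorem of \cite{DTW} gives this conclusion for essential actions on irreducible finite dimensional cube complexes that preserve no set of one or two points at infinity. Theorem~\ref{intro:main} contains it (Remark~\ref{rmk:DTW}), and covers in addition reducible spaces, buildings of any thickness, and spaces with no cell structure. Beyond cube complexes, \cite[Proposition 4.3]{DTW} shows that the means concentrate on elliptic elements, for minimal actions with no Euclidean factor and no fixed point at infinity. Theorem~\ref{intro:main} allows Euclidean factors, and Theorem~\ref{intro:groups} below shows that its hypothesis is necessary for proper cocompact actions.

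The proof uses neither hyperplanes nor rank one isometries. We average the distance functions to the fixed point sets of the elements of $G$. On the non-Euclidean factor of a minimal subspace, the average has to be constant. Almost every fixed point set then contains any given point through which all geodesics extend to a fixed compact set. The Euclidean factor is handled by linear algebra, and this is where circles appear.

\subsection{Spaces of arbitrary dimension}
Say that a mean $m$ on $G$ \textbf{fixes} $x\in X$ if $m(\{g\mid d(gx,x)<\eps\})=1$ for all $\eps>0$. When the orbit of $x$ is discrete, this amounts to $m(G_x)=1$. Say that $m$ \textbf{escapes} if $m(\{g\mid d(gx,x)\leq R\})=0$ for all $R$; this does not depend on $x$. The next theorem makes no assumption on the dimension or on the action.

\begin{thm}[Theorem~\ref{thm:dichotomy}]\label{intro:dichotomy}
Let $G$ act on a complete \cat space $X$. Then exactly one of the following holds.
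\begin{enumerate}
\item There is a nonempty $G$-invariant closed convex subset of $X$ each point of which is fixed by every conjugation invariant mean on $G$.
\item Some conjugation invariant mean on $G$ escapes.
\end{enumerate}
\end{thm}

The second alternative can be excluded geometrically.

\begin{thm}[Theorems~\ref{thm:horo} and~\ref{thm:main}]\label{intro:criteria}
Alternative (1) holds in each of the following cases.
\begin{enumerate}
\item[(a)] The action is minimal, it has no fixed point at infinity, and no horofunction of $X$ is affine.
\item[(b)] The action is non-elementary, and $X$ is proper or has finite telescopic dimension.
\end{enumerate}
\end{thm}

For cube complexes, finite dimensionality cannot simply be dropped from the theorem of \cite{DTW}. There is, however, a substitute for it.

\begin{thm}[Theorem~\ref{thm:cube} and Example~\ref{ex:shift}]\label{intro:cube}
Let $G$ act by automorphisms on a \cat cube complex $X$ of any dimension. If there is no $G$-invariant mean on the set of hyperplanes, then $X_0$ is closed and nonempty.

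On the other hand, there is a $2$-generated group acting essentially, minimally and without finite orbit at infinity on an irreducible \cat cube complex for which $X_0$ is empty.
\end{thm}

The criteria in Theorems~\ref{intro:criteria} and~\ref{intro:cube} are only sufficient in general. The one on hyperplanes is also necessary for all right-angled Artin groups extended by graph automorphisms (Proposition~\ref{prop:sharp}).

\subsection{Inner amenable \cat groups}
An action on a proper \cat space is \textbf{geometric} if it is proper and cocompact. When $G$ commensurates a subgroup $B\cong\Zb^k$, conjugation defines the \textbf{modular homomorphism} $G\to\GL(B\otimes\Qb)$.

\begin{thm}[Theorem~\ref{thm:groups}]\label{intro:groups}
For a group $G$ acting geometrically on a \cat space, the following are equivalent.
\begin{enumerate}
\item $G$ is inner amenable.
\item The action is elementary.
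\item $G$ commensurates a subgroup $B\cong\Zb^k$, with $k\geq1$, whose modular homomorphism has virtually abelian image.
\end{enumerate}
\end{thm}

The work since \cite{DTW} that is closest to ours concerns proper proximality \cite{BIP}, a property that excludes inner amenability. Horbez, Huang and L\'ecureux \cite{HHL} established it for large classes of groups acting properly on proper \cat spaces, when there is a rank one isometry or the space is an affine building. Osin, Toyosawa and Yang \cite{OTY} proved it for countable acylindrically hyperbolic groups. Ding and Kunnawalkam Elayavalli \cite{DKE} proved it relative to edge stabilizers for groups acting on trees. Rank rigidity for geometric actions has very recently been announced (see \cite{CLS}), and with \cite{HHL} it offers another approach to Theorem~\ref{intro:groups} when there is no Euclidean factor. Our arguments are independent of these results; see also Remark~\ref{rmk:pp}.

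\section{Preliminaries}

A \textbf{mean} on a set is a finitely additive probability measure defined on all subsets. Any function that is bounded on a conull set can be integrated against it. We write $\Mc$ for the set of conjugation invariant means on $G$. It is nonempty, convex and weak-$*$ compact. The \textbf{convolution} of two means on $G$ is given by
\[
\int F\,d(m*n)\defeq\int\!\!\int F(gk)\,dn(k)\,dm(g).
\]
It is associative, it preserves $\Mc$, and $m\mapsto m*n$ is affine and continuous. The use of idempotent means in this subject is due to \cite{DTW}, from which we take the next lemma.

\begin{lem}\label{lem:ellis}
For each $m\in\Mc$ there is $n\in\Mc$ with $n*m=n=n*n$.
\end{lem}

\begin{proof}
The set $\{n\in\Mc\mid n*m=n\}$ is nonempty by the Markov--Kakutani theorem. It is a compact semigroup in which right multiplications are continuous, so it contains an idempotent by Ellis's lemma \cite[Lemma 1]{El}.
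\end{proof}

If $\pi$ maps $G$ to a compact Hausdorff space, we write $\pi_*m$ for the Radon probability measure $F\mapsto\int F\circ\pi\,dm$. Its support lies in the closure of the image of any conull set, and every neighborhood of its support has conull preimage.

Until Section~\ref{sec:cube}, $X$ is a complete \cat space with a base point $o$ and an action of $G$. Our general reference is \cite{BH}. We put
\[
|g|\defeq d(go,o),\qquad G(R)\defeq\{g\in G\mid |g|\leq R\}.
\]
For points $x,y,p,q\in X$, with $c$ the midpoint of $[x,y]$, one has
\begin{gather}
d(c,p)^2\leq\tfrac12d(x,p)^2+\tfrac12d(y,p)^2-\tfrac14d(x,y)^2,\label{eq:CN}\\
\big|d(x,p)^2-d(y,p)^2-d(x,q)^2+d(y,q)^2\big|\leq2\,d(x,y)\,d(p,q);\label{eq:quad}
\end{gather}
see \cite[\S2]{St}. A downward directed family of nonempty bounded closed convex sets has nonempty intersection \cite[Theorem 14]{Mo}. There is a canonical splitting $X=E\times Y$, preserved by all isometries, in which the \textbf{Euclidean factor} $E$ is a Hilbert space and $Y$ does not split off a line \cite[II.6.15]{BH}. The action is \textbf{minimal} if $X$ is the only nonempty invariant closed convex subset.

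Let $\Fix(m)$ be the set of points fixed by a mean $m$, and put
\[
X^{\Mc}\defeq\bigcap_{m\in\Mc}\Fix(m).
\]

\begin{lem}\label{lem:fix}
Let $m,n\in\Mc$.
\begin{enumerate}
\item $\Fix(m)$ is closed, convex and $G$-invariant.
\item $\Fix(\frac12m+\frac12n)=\Fix(m)\cap\Fix(n)$.
\item If $n*m=n$, then $\Fix(n)\subseteq\Fix(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $x\mapsto d(gx,x)$ is convex and $2$-Lipschitz, and $d(gsx,sx)=d(s^{-1}gsx,x)$. This gives (1), and (2) is clear. For (3), let $x\in\Fix(n)$ and $U_\eps\defeq\{g\mid d(gx,x)<\eps\}$. If $g\in U_\eps$, then $g^{-1}U_\eps\subseteq U_{2\eps}$. Hence
\[
1=(n*m)(U_\eps)=\int_{U_\eps}m(g^{-1}U_\eps)\,dn(g)\leq m(U_{2\eps}).\qedhere
\]
\end{proof}

The set $X_0$ of Theorem~\ref{intro:main} is convex, invariant and contained in $X^{\Mc}$. When orbits are discrete, it equals $X^{\Mc}$ and is therefore closed. This applies to cellular actions on polyhedral complexes with finitely many isometry types of cells. Indeed, if $x$ is interior to a cell $\sigma$, then a small ball about $x$ meets no other cell of the same dimension, and $\sigma$ has finitely many symmetries; see \cite[I.7]{BH}.

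\section{A fixed point theorem for conjugation invariant means}

\begin{lem}\label{lem:tight}
If no mean in $\Mc$ escapes, then there is $R$ such that $m(G(R))>3/4$ for all $m\in\Mc$.
\end{lem}

\begin{proof}
For $m\in\Mc$, define a finitely additive measure by $m_\infty(A)\defeq\lim_{R\to\infty}m(A\setminus G(R))$. It vanishes on each $G(R)$, and it is conjugation invariant because $sG(R)s^{-1}\subseteq G(R+2|s|)$. If it were nonzero, its normalization would escape. So $m(G(R))\to1$. The open sets $\{m\in\Mc\mid m(G(R))>3/4\}$ thus form an increasing cover of the compact space $\Mc$, and one of them is all of $\Mc$.
\end{proof}

The next lemma first shows, by a maximum principle, that an idempotent mean with most of its mass in a bounded set has all of its mass in a bounded set. It then concludes as in \cite[Lemma 4.7]{DTW}.

\begin{lem}\label{lem:idempotent}
Let $n$ be a mean on $G$ with $n*n=n$ and $n(G(R))\geq3/4$. Then $n(G(4R))=1$, and $n$ fixes a point at distance at most $4R$ from $o$.
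\end{lem}

\begin{proof}
Put $v(x)\defeq n(\{g\mid d(x,go)\leq R\})$ and $\sigma\defeq\sup v$. Then $\sigma\geq v(o)\geq3/4$. If $d(x,o)>2R$, the set defining $v(x)$ misses $G(R)$, so $v(x)\leq1/4$. Idempotence gives
\[
v(x)=\int v(g^{-1}x)\,dn(g).
\]
Let $0<\delta<1/2$ and choose $x$ with $v(x)>\sigma-\delta$. Then $d(x,o)\leq2R$. For $g\notin G(4R)$ we get $d(g^{-1}x,o)>2R$, hence $v(g^{-1}x)\leq\sigma-1/2$. Therefore
\[
\sigma-\delta<v(x)\leq\sigma-\tfrac12\,n(G\setminus G(4R)).
\]
Letting $\delta\to0$ shows that $n(G(4R))=1$.

The function $\varphi(x)\defeq\int d(x,go)^2\,dn(g)$ is now well defined and continuous. Integrating \eqref{eq:CN} shows that its minimizing sequences are Cauchy, and that their limit $z$ satisfies
\[
\varphi(x)\geq\varphi(z)+\tfrac12d(x,z)^2\qquad\text{for all }x\in X.
\]
Projecting to the closed ball of radius $4R$ about $o$ does not increase $\varphi$, so $z$ lies in this ball. Using idempotence again,
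\[
\varphi(z)=\int\varphi(g^{-1}z)\,dn(g)\geq\varphi(z)+\tfrac12\int d(gz,z)^2\,dn(g).
\]
The last integral vanishes, so $n$ fixes $z$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
The set $X^{\Mc}$ is nonempty if and only if no conjugation invariant mean on $G$ escapes.
\end{thm}

\begin{proof}
A mean that fixes a point does not escape. Conversely, assume that no mean in $\Mc$ escapes. Take $R$ from Lemma~\ref{lem:tight} and let $D$ be the closed ball of radius $4R$ about $o$. Given $m\in\Mc$, take $n$ from Lemma~\ref{lem:ellis}. By Lemma~\ref{lem:idempotent}, $n$ fixes a point of $D$, and by Lemma~\ref{lem:fix}(3), so does $m$. The sets $\Fix(m)\cap D$ are therefore nonempty, bounded, closed and convex. They form a downward directed family by Lemma~\ref{lem:fix}(2), so they have a common point.
\end{proof}

\section{Inner amenability and \cat spaces}

\subsection{Generalities}
Let $\Cc$ be the set of convex $1$-Lipschitz functions on $X$ that vanish at $o$. It is compact for pointwise convergence, and $G$ acts on it by the homeomorphisms $(s\cdot u)(x)\defeq u(s^{-1}x)-u(s^{-1}o)$. The functions
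\[
\beta_p(x)\defeq d(x,p)-d(o,p)
\]
belong to $\Cc$ and satisfy $s\cdot\beta_p=\beta_{sp}$. A \textbf{horofunction} is an element of the compact invariant set
\[
\partial_hX\defeq\bigcap_{R>0}\overline{\{\beta_p\mid d(o,p)\geq R\}}.
\]
This set contains the Busemann function $\beta_\xi$ of each $\xi\in\partial X$, and it contains nothing else when $X$ is proper. A function is \textbf{affine} if its restriction to every geodesic is affine.

The \textbf{dimension} of $X$ is the supremum of the topological dimensions of its compact subsets \cite{Kl}. The space has \textbf{finite telescopic dimension} if the dimensions of its asymptotic cones are bounded. This holds when $X$ is finite dimensional, and also when $X$ is proper and cocompact \cite[\S2.1]{CL}. For brevity, we call $X$ \textbf{tame} if it is proper or has finite telescopic dimension. Closed convex subsets of a tame space are tame, and their Euclidean factors are finite dimensional.

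We rely on the following known results.

\begin{prop}\label{prop:known}
Let $X$ be tame, and assume that $G$ fixes no point of $\partial X$.
\begin{enumerate}
\item $G$ acts minimally on some nonempty invariant closed convex subset.
\end{enumerate}
Assume further that the action on $X$ is minimal and that the Euclidean factor of $X$ is trivial.
\begin{enumerate}
\item[(2)] No horofunction of $X$ is affine.
\item[(3)] If $X$ is finite dimensional, then $0$ is the only affine function in $\Cc$, and every $m\in\Mc$ concentrates on the elements that have a fixed point in $X$.
\end{enumerate}
\end{prop}

In finite telescopic dimension, (1) and (2) are \cite[Propositions 1.8(ii) and 4.8]{CL}. For proper $X$, (1) follows from Zorn's lemma: if a chain of invariant closed convex sets had empty intersection, the projections of $o$ to these sets would accumulate at a fixed point in $\partial X$. Item (2) for proper $X$ is due to Adams and Ballmann \cite[\S1]{AB}. They show that, in the absence of a Euclidean factor, the set of boundary points with affine Busemann function is empty or contains a point fixed by all isometries. The two assertions of (3) are \cite[Corollary 4.8]{LS} and \cite[Proposition 4.3]{DTW}.

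\begin{prop}[{Lytchak--Schroeder \cite[Theorem 1.5]{LS}; see \cite[\S2.2]{CL}}]\label{prop:inner}
If $X$ is finite dimensional and is not a point, then there are a point $x\in X$ and a compact set $K\subseteq X\setminus\{x\}$ such that for every $p\in X$ there is $k\in K$ with $x\in[p,k]$.
\end{prop}

\subsection{Averaging convex functions}
Adams and Ballmann \cite{AB} average Busemann functions against an invariant measure, and \cite{DGLL} does the same with distances to random convex sets. The lemma below lets this method run without any dimension assumption. Its second half is a variant of \cite[Proposition 4.2]{CL}, which rests on \cite{KM}.

\begin{lem}\label{lem:constant}
Assume that the action is minimal and has no fixed point in $\partial X$. Then $0$ is the only $G$-fixed point of $\Cc$.
\end{lem}

\begin{proof}
Let $f\in\Cc$ be fixed, so that $f\circ s=f+\chi(s)$ for a homomorphism $\chi\colon G\to\Rb$. If $\chi=0$, the sublevel sets of $f$ are invariant, closed and convex, and $f=0$ by minimality.

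Suppose that $\chi(s)<0$ for some $s$. We will find a fixed point at infinity. Since $f(s^ko)=k\chi(s)$ and $k|\chi(s)|\leq|s^k|\leq k|s|$ for $k\geq1$, we have
\[
\lambda\defeq-\liminf_{d(o,x)\to\infty}\frac{f(x)}{d(o,x)}\in(0,1].
\]
Call a sequence $(x_i)$ \emph{steep} if $r_i\defeq d(o,x_i)\to\infty$ and $f(x_i)/r_i\to-\lambda$. Steep sequences exist, and $G$ maps them to steep sequences.

Let $(x_i)$ be steep and let $0<\eps<\lambda$. Take $i,j$ large with $r_i\leq r_j$. Let $y$ be the point of $[o,x_j]$ at distance $r_i$ from $o$, and let $c$ be the midpoint of $[x_i,y]$. Convexity gives $f(c)\leq-(\lambda-\eps)r_i$. As $f$ is $1$-Lipschitz, $d(o,c)$ is large, so $f(c)\geq-(\lambda+\eps)d(o,c)$. Thus
\[
d(o,c)\geq\theta r_i,\qquad\text{where }\theta\defeq\frac{\lambda-\eps}{\lambda+\eps},
\]
and \eqref{eq:CN} yields $d(x_i,y)\leq2r_i\sqrt{1-\theta^2}$. At any time $t\leq r_i$, the geodesics $[o,x_i]$ and $[o,x_j]$ are therefore at distance at most $2t\sqrt{1-\theta^2}$. Since $\eps$ is arbitrary, these geodesics converge to a ray. So every steep sequence converges to a point of $\partial X$. Interleaving two steep sequences shows that the limit is always the same. It is therefore fixed by $G$, a contradiction.
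\end{proof}

\begin{prop}\label{prop:affine}
Assume that the action is minimal and has no fixed point in $\partial X$. Then the support of any $G$-invariant Radon probability measure $\nu$ on $\Cc$ consists of affine functions.
\end{prop}

\begin{proof}
The function $x\mapsto\int u(x)\,d\nu(u)$ is a fixed point of $\Cc$, so it is zero. If $c$ is the midpoint of $[x,y]$, then $u\mapsto u(x)+u(y)-2u(c)$ is continuous and nonnegative, and its integral is zero. Hence it vanishes on the support of $\nu$.
\end{proof}

Our first use of this proposition is to rule out escaping means.

\begin{lem}\label{lem:small}
Let $s\in G$ and let $F$ be a continuous function on $\Cc$. Then $F(\beta_{gso})-F(\beta_{go})\to0$ as $|g|\to\infty$.
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem we may assume that $F(u)=u(x)$ for some $x\in X$. Put $p=go$, $q=gso$ and $r=d(o,x)$, so that $d(p,q)=|s|$ and $|\beta_p(x)|,|\beta_q(x)|\leq r$. We have
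\[
d(x,p)^2-d(o,p)^2=2d(o,p)\beta_p(x)+\beta_p(x)^2,
\]
and likewise for $q$. Now \eqref{eq:quad} with $y=o$ gives $2|g|\cdot|\beta_p(x)-\beta_q(x)|\leq4r|s|+r^2$.
\end{proof}

\begin{thm}\label{thm:horo}
Let $G$ act minimally on a complete \cat space $X$, without fixed point in $\partial X$. If no horofunction of $X$ is affine, then every conjugation invariant mean on $G$ fixes every point of $X$.
\end{thm}

\begin{proof}
Suppose that $m\in\Mc$ escapes, and let $\nu$ be its image under $g\mapsto\beta_{go}$. Then $\nu$ is supported in $\partial_hX$. For $s\in G$ and continuous $F$, conjugation invariance and Lemma~\ref{lem:small} give
\[
\int F(\beta_{sgo})\,dm(g)=\int F(\beta_{gso})\,dm(g)=\int F(\beta_{go})\,dm(g).
\]
So $\nu$ is invariant, and Proposition~\ref{prop:affine} produces an affine horofunction. This contradiction shows that no mean in $\Mc$ escapes. By Theorem~\ref{thm:dichotomy} and minimality, $X^{\Mc}=X$.
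\end{proof}

In finite dimension, a second use of Proposition~\ref{prop:affine} gives conull stabilizers even when orbits are not discrete.

\begin{prop}\label{prop:exact}
Let $X$ be finite dimensional with trivial Euclidean factor, and let $G$ act minimally and without fixed point in $\partial X$. Then $X_0\neq\emptyset$.
\end{prop}

\begin{proof}
We may assume that $X$ is not a point. Take $x$ and $K$ from Proposition~\ref{prop:inner}, choose $o=x$ as base point, and put $\eps\defeq d(x,K)>0$.

Let $m\in\Mc$. By Proposition~\ref{prop:known}(3), the closed convex set $\Fix(g)$ is nonempty for $m$-almost every $g$. For such $g$, define $u_g\in\Cc$ by
\[
u_g(y)\defeq d(y,\Fix(g))-d(x,\Fix(g)).
\]
Since $u_{sgs^{-1}}=s\cdot u_g$, the image of $m$ under $g\mapsto u_g$ is invariant. By Propositions~\ref{prop:affine} and~\ref{prop:known}(3), it is the point mass at $0$. So, for almost every $g$, we have $u_g<\eps/2$ on a given finite $\eps/2$-net of $K$, and hence $u_g<\eps$ on $K$.

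We claim that every such $g$ fixes $x$. Otherwise, let $p\neq x$ be the projection of $x$ to $\Fix(g)$, and choose $k\in K$ with $x\in[p,k]$. Along $[p,k]$, the distance to $\Fix(g)$ is convex and $1$-Lipschitz. It has slope $1$ on $[p,x]$, hence on all of $[p,k]$. Thus $u_g(k)=d(x,k)\geq\eps$, a contradiction. We conclude that $m(G_x)=1$.
\end{proof}

\subsection{The Euclidean factor}
The next lemma is in the spirit of Tucker-Drob's results on linear groups \cite{TD}. We include a direct proof.

\begin{lem}\label{lem:linear}
Let $G$ act linearly on a finite dimensional real vector space $V$. There is a normal subgroup $N$ of $G$, with $G/N$ amenable, such that every invariant mean on $V$ concentrates on the vectors fixed by $N$.
\end{lem}

\begin{proof}
Let $V_0$ be the sum of all invariant subspaces on which $G$ acts through an amenable quotient, and let $N$ be the kernel of the action on $V_0$. Finitely many of these subspaces span $V_0$, so $G/N$ is amenable.

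Suppose that an invariant mean $\mu$ satisfies $\mu(V_0)<1$. After conditioning on $V\setminus V_0$, we have $\mu(V_0)=0$. Let $W$ be a subspace of least dimension $k$ with $\mu(W)>0$. Distinct translates of $W$ meet in null sets, so there are finitely many of them. Let $G_1$ be the finite index subgroup that preserves each one. The $k$-fold iterated product of the normalized restriction of $\mu$ to $W$ is a $G_1$-invariant mean on $W^k$. It concentrates on the bases of $W$, because proper subspaces of $W$ are null. The image of $G_1$ in $\GL(W)$ acts freely on bases, so it is amenable. The same holds for each translate of $W$. Hence $G_1$, and therefore $G$, acts through an amenable quotient on the sum of the translates. This gives $W\subseteq V_0$, a contradiction.
\end{proof}

For an action on a Euclidean space $E$, we write $\rho$ for its linear part, which acts on the space $\vec E$ of translations.

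\begin{prop}\label{prop:euclid}
Let $G$ act on a finite dimensional Euclidean space $E$. Assume that no finite index subgroup of $G$ preserves a subspace of $\vec E$ of dimension $1$ or $2$. Then there is $e\in E$ with $m(G_e)=1$ for all $m\in\Mc$.
\end{prop}

\begin{proof}
Represent $\Isom(E)$ by square matrices of size $\dim E+1$, and apply Lemma~\ref{lem:linear} to the conjugation action of $G$ on the space of all such matrices. We get a normal subgroup $N$ with amenable quotient such that, for every $m\in\Mc$, almost every $g$ commutes with $N$ in its action on $E$.

On the space of $\rho(N)$-fixed vectors, $G$ acts through an amenable group of orthogonal maps. This group is virtually solvable by the Tits alternative \cite{Ti}, so the identity component of its closure is a torus. A torus acting on a nonzero real vector space preserves a line or a plane. By hypothesis, then, $\rho(N)$ fixes no nonzero vector, and the same is true of $\rho(S)$ for some finite $S\subseteq N$. The polynomial $x\mapsto\sum_{s\in S}d(sx,x)^2$ has positive definite quadratic part, so it has a unique minimizer $e$. Any isometry commuting with $S$ fixes $e$.
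\end{proof}

\begin{lem}\label{lem:elementary}
Let $X=E\times Y$ be tame, with Euclidean factor $E$, and let $G$ act minimally and without fixed point in $\partial X$. Then every point or round circle of $\partial X$ that is preserved by a finite index subgroup lies in $\partial E$. In particular, the action is elementary if and only if a finite index subgroup preserves a subspace of $\vec E$ of dimension $1$ or $2$.
\end{lem}

\begin{proof}
Let $Z$ be such a point or circle, equipped with its uniform probability measure. The map $\xi\mapsto\beta_\xi$ is equivariant and is continuous for the angular metric. Push the measure to $\Cc$ and average its finitely many translates. Proposition~\ref{prop:affine} then shows that $\beta_\xi$ is affine for all $\xi\in Z$. If $\xi\notin\partial E$, then $\beta_\xi$ restricts on $Y$ to a positive multiple of a Busemann function of $Y$. But $G$ acts minimally on $Y$ and fixes no point of $\partial Y$, so this contradicts Proposition~\ref{prop:known}(2). The last assertion follows, since the round circles of $\partial E$ are its great circles.
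\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $G$ act non-elementarily on a complete \cat space $X$.
\begin{enumerate}
\item If $X$ is proper or has finite telescopic dimension, then $X^{\Mc}\neq\emptyset$.
\item If $X$ is finite dimensional, then $X_0\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $X$ is tame and $G$ fixes no point of $\partial X$. By Proposition~\ref{prop:known}(1), $G$ acts minimally on a closed convex subset. Write this subset as $E\times Y$, where $E$ is its Euclidean factor. Since $\partial E\subseteq\partial X$, non-elementarity allows us to apply Proposition~\ref{prop:euclid}, which gives a point $e\in E$. The action on $Y$ is minimal and has no fixed point at infinity.

By Proposition~\ref{prop:known}(2) and Theorem~\ref{thm:horo}, we have $Y^{\Mc}=Y$. So $\{e\}\times Y\subseteq X^{\Mc}$, which proves (1). If $X$ is finite dimensional, Proposition~\ref{prop:exact} gives $y\in Y$ whose stabilizer is conull for every $m\in\Mc$. Then $(e,y)\in X_0$.
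\end{proof}

\begin{rmk}\label{rmk:DTW}
Under the hypotheses of \cite[Theorem 1.4]{DTW}, there is a minimal subspace with trivial Euclidean factor; see the proof of \cite[Corollary 4.4]{DTW}. The action on it is non-elementary by Lemma~\ref{lem:elementary}. So $X_0$ is nonempty, and it is closed because orbits are discrete. This recovers that theorem.
\end{rmk}

\subsection{Some applications}
An action is \textbf{metrically proper} if every set $G(R)$ is finite. In that case each atomless mean escapes, so Theorem~\ref{thm:main} has the following consequence.

\begin{cor}\label{cor:proper}
A group with a metrically proper non-elementary action on a tame \cat space is not inner amenable.
\end{cor}

The next corollary is a higher dimensional counterpart of the theorem of \cite{DTW} on amalgamated free products. It applies, for instance, to chamber transitive groups of type preserving automorphisms of thick Euclidean buildings, locally finite or not.

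\begin{cor}\label{cor:complex}
Let $X$ be a geodesically complete \cat polyhedral complex with trivial Euclidean factor. Let $G$ act cellularly, with finitely many orbits of cells, and assume that $G$ is generated by point stabilizers. Then $m(G_x)=1$ for all $m\in\Mc$ and all $x\in X$.
\end{cor}

\begin{proof}
The distance to a nonempty invariant closed convex set is a bounded convex function. It is thus constant on geodesic lines, and hence zero. So the action is minimal. If $G$ fixed $\xi\in\partial X$, it would shift $\beta_\xi$ by a homomorphism $G\to\Rb$ that vanishes on point stabilizers. Then $\beta_\xi$ would be an invariant function, hence bounded, which is absurd. Proposition~\ref{prop:known}(2) and Theorem~\ref{thm:horo} now give $X_0=X^{\Mc}=X$.
\end{proof}

\begin{rmk}\label{rmk:pp}
In the setting of Theorem~\ref{thm:horo}, suppose that $G$ is infinite and acts metrically properly. Then $G$ is properly proximal, with no need for the rank one isometries used in \cite{HHL}. By \cite[Theorem 4.3]{BIP}, it suffices to show that the right invariant part of $\ell^\infty(G)/c_0(G)$ has no left invariant state. Lemma~\ref{lem:small} says that $F\mapsto(g\mapsto F(\beta_{go}))$ maps the continuous functions on $\Cc$ equivariantly to that algebra. An invariant state would thus give an invariant measure on $\partial_hX$, contrary to Proposition~\ref{prop:affine}.
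\end{rmk}

\section{Cube complexes of arbitrary dimension}\label{sec:cube}

Let $G$ act by automorphisms on a \cat cube complex $X$ of any dimension. Its piecewise Euclidean metric is \cat \cite{Le} but need not be complete, and we write $\overline X$ for the completion. Let $o$ be a vertex and let $\Wc$ be the set of hyperplanes.

Each $w\in\Wc$ defines a coordinate $x\mapsto x_w\in[0,1]$. It is affine on cubes, equal to $0$ at the vertices on the side of $o$, and equal to $1$ at the other vertices. A point of $X$ is determined by its coordinates, of which finitely many are nonzero. An automorphism permutes the coordinates and replaces finitely many $x_w$ by $1-x_w$. The coordinate map $X\to\ell^2(\Wc)$ is isometric on cubes, so it is $1$-Lipschitz and extends to $\overline X$. Along an orbit in $X$ the coordinates take finitely many values. Orbits in $X$ are therefore discrete, and $X_0=X\cap\overline X^{\Mc}$ is closed in $X$.

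\begin{lem}\label{lem:round}
If $\overline X^{\Mc}$ is nonempty, then so is $X_0$.
\end{lem}

\begin{proof}
Let $z\in\overline X$. Its coordinates are square summable, so there is $0<\eps<1/2$ such that each of them either equals $1/2$ or differs from $1/2$ by more than $\eps$. Choose a point of $X$ at distance less than $\eps$ from $z$. Any cube containing it also contains a point $r(z)$ whose coordinates are $0$, $1/2$ or $1$ according as those of $z$ are less than, equal to or greater than $1/2$. This description determines $r(z)$, and shows that $r\colon\overline X\to X$ is equivariant.

Suppose that $d(gz,z)<\eps$. Whenever $z_w\neq1/2$, the numbers $z_w$ and $(gz)_w$ lie strictly on the same side of $1/2$. Moreover, $z$ and $gz$ have the same finite number of coordinates equal to $1/2$. Hence $gr(z)=r(gz)=r(z)$. It follows that $r$ maps $\overline X^{\Mc}$ into $X_0$.
\end{proof}

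\begin{thm}\label{thm:cube}
If there is no $G$-invariant mean on $\Wc$, then $X_0$ is nonempty.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:dichotomy} and Lemma~\ref{lem:round}, it suffices to show that no $m\in\Mc$ escapes. For this we use the standard hyperplane cocycle, as in \cite[Remark 4.12]{DTW}. Let $\Wc_g$ be the finite set of hyperplanes separating $o$ from $go$. Then $\#\Wc_g\geq|g|$. Comparing the pair $(o,sgs^{-1}o)$ with the pair $(so,sgo)$ shows that $\Wc_{sgs^{-1}}$ and $s\Wc_g$ differ in at most $2\,\#\Wc_s$ elements. So if $m$ escapes, then
\[
A\longmapsto\int\frac{\#(A\cap\Wc_g)}{\#\Wc_g}\,dm(g)
\]
is an invariant mean on $\Wc$.
\end{proof}

Let $\Gamma$ be a simplicial graph, possibly infinite, and let $A_\Gamma$ be its right-angled Artin group. It acts freely on the universal cover $X_\Gamma$ of the Salvetti complex, and transitively on its vertices. Each hyperplane is labelled by a vertex $v$ of $\Gamma$, and its stabilizer in $A_\Gamma$ is conjugate to the subgroup generated by the neighbors of $v$. For any group $H$ of automorphisms of $\Gamma$, the action extends to $A_\Gamma\rtimes H$, with $H$ fixing $o$.

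\begin{prop}\label{prop:sharp}
For the action of $G=A_\Gamma\rtimes H$ on $X=X_\Gamma$, the set $X_0$ is nonempty if and only if there is no $G$-invariant mean on $\Wc$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{thm:cube}. For the other, let $\mu$ be an invariant mean on $\Wc$. Push it forward by the labelling to a mean $m$ on the standard generators of $A_\Gamma$. Then $m$ is invariant under conjugation by $H$.

Fix a generator $v$. Let $\Wc'$ be the $A_\Gamma$-invariant set of hyperplanes whose label does not commute with $v$. We claim that $\mu(\Wc')=0$. We may assume that there is such a label $v'$. Then $L\defeq\langle v,v'\rangle$ is free of rank two, and killing the other generators retracts $A_\Gamma$ onto $L$. This retraction maps the stabilizer of any hyperplane of $\Wc'$ into a conjugate of $\langle v'\rangle$. So the non-amenable group $L$ acts on $\Wc'$ with cyclic stabilizers. It therefore preserves no mean on $\Wc'$, which proves the claim.

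The centralizer of each generator is thus $m$-conull, and so $m\in\Mc$. No generator has a fixed point, so $m(G_x)=0$ for all $x\in X$.
\end{proof}

\begin{exs}\label{ex:shift}
Let $\Gamma$ have vertices $a_i$, $i\in\Zb$, with $a_i$ adjacent to $a_j$ when $|i-j|\geq2$, and let $t$ be the shift. The group $G=A_\Gamma\rtimes\langle t\rangle$ is generated by $a_0$ and $t$, and it acts on $X=X_\Gamma$. Any cluster point of the uniform measures on $\{a_1,\dots,a_k\}$, as $k\to\infty$, is conjugation invariant and gives measure $0$ to every point stabilizer. So $X_0$ is empty, and by Lemma~\ref{lem:round}, so is $\overline X^{\Mc}$.

Yet all hypotheses of \cite[Theorem 1.4]{DTW} other than finite dimensionality hold. The complement of $\Gamma$ is connected, so the link of $o$ is not a join and $X$ is irreducible. The action is essential, since each hyperplane is crossed by an axis of a conjugate of a generator.

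Next, $o$ is the only fixed point of $t^k$ in $\overline X$ for $k\neq0$. Indeed, $t^k$ permutes the coordinates with infinite orbits, so all coordinates of a fixed point $z$ vanish. A point $z'\in X$ with $d(z,z')<1$ then lies in a cube containing $o$, which gives $d(o,z')\leq d(z,z')$. Hence $z=o$. It follows that $t^k$ fixes no ray issuing from $o$, so $G$ has no finite orbit in $\partial\overline X$. It also follows that every nonempty invariant closed convex set contains $o$, since the projection of $o$ to it is fixed by $t$. Such a set contains all vertices and all cubes, so the action is minimal.

Finally, each edge of $X$ lies in a convex $4$-regular tree, on which affine functions are constant. So continuous affine functions on $\overline X$ are constant. In particular $\overline X$ has no Euclidean factor. By Proposition~\ref{prop:affine}, used as in Lemma~\ref{lem:elementary}, no round circle has a finite orbit, so the action is non-elementary in our sense as well.
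\end{exs}

\section{\cat groups and inner amenability}

We need the commensurated lattice of translations found by Caprace and Monod \cite{CM}. We include a proof of the case that we use.

\begin{lem}\label{lem:lattice}
Let $G$ act geometrically and minimally on $X=E\times Y$, where $E$ is the Euclidean factor, without fixed point in $\partial X$. Then $G$ commensurates a subgroup that acts faithfully on $E$ as a lattice of translations.
\end{lem}

\begin{proof}
Let $H$ be the closure of the image of $G$ in the locally compact group $\Isom(Y)$. The space $Y$ has finite telescopic dimension and no Euclidean factor, and $H$ acts on it minimally and without fixed point at infinity. By \cite[Corollary 1.10]{CL}, the amenable radical of $H$ is trivial. By \cite[Theorem 3.3.3]{BM}, $H$ is then virtually the product of a connected semisimple Lie group $S$ and a totally disconnected group. So $H$ has an open subgroup $S\times U$ with $U$ compact. Let $G_1$ be its preimage in $G$.

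The image of $G_1$ in $\Isom(E)\times S$ is discrete, and its projection to $S$ is dense. Auslander's theorem \cite[Theorem 8.24]{Ra} says that when a discrete subgroup of a Lie group is projected modulo a closed connected solvable normal subgroup, the closure of its image has solvable identity component. Thus the closure $L$ of the image of $G_1$ in $\mathrm{O}(\vec E)\times S$ has solvable identity component $L^\circ$. As $\mathrm{O}(\vec E)$ is compact, $L$ maps onto $S$, and hence so does $L^\circ$. Therefore $S$ is trivial.

Now $U$ is compact and open in $H$, so $G$ commensurates $G_1$. Up to a finite kernel, $G$ is a cocompact lattice in $\Isom(E)\times H$, and so $G_1$ is one in $\Isom(E)\times U$. Hence $G_1$ acts geometrically on $E$. By Bieberbach's theorem, some finite index subgroup of $G_1$ acts faithfully as a lattice of translations.
\end{proof}

\begin{thm}\label{thm:groups}
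Let $G$ act geometrically on a \cat space $X$. The following are equivalent.
\begin{enumerate}
\item $G$ is inner amenable.
\item The action is elementary.
\item $G$ commensurates a subgroup $B\cong\Zb^k$, with $k\geq1$, whose modular homomorphism has virtually abelian image.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is Corollary~\ref{cor:proper}.

(2)$\Rightarrow$(3). Suppose first that $G$ fixes a point $\xi\in\partial X$. A well known argument (compare \cite{Ru}) shows that the center of $G$ is infinite. Let $c$ be the ray from $o$ to $\xi$, and choose $g_i\in G$ such that $d(g_io,c(i))$ is bounded. For each $s$ in a finite generating set, $|g_i^{-1}sg_i|$ is bounded. Along a subsequence, these conjugates do not depend on $i$, and the elements $g_ig_j^{-1}$ are then central. Abelian subgroups of $G$ are finitely generated \cite[II.7.6]{BH}, so we can take for $B$ a central copy of $\Zb$.

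Suppose now that $G$ fixes no point of $\partial X$. Passing to a minimal subspace does not change the boundary, by cocompactness. So we may assume that $X=E\times Y$ is minimal. Take the subgroup $A$ given by Lemma~\ref{lem:lattice} and identify it with a lattice in $\vec E$. For $s\in G$ and $a\in A\cap s^{-1}As$, we have $sas^{-1}=\rho(s)a$. Hence $\rho(G)$ preserves the rational span $V$ of $A$.

By Lemma~\ref{lem:elementary}, some finite index normal subgroup $G_1$ preserves a line or a plane of $\vec E$. After shrinking $G_1$, we may assume that it acts there through an abelian group. Let $W\subseteq V$ be the subspace fixed by $\rho([G_1,G_1])$. It is defined by rational linear equations that have a nonzero real solution, so $W\neq0$. It is invariant under $G$, and $G_1$ acts on it through an abelian group. Put $B\defeq A\cap W$. Each $s\in G$ conjugates the finite index subgroup $B\cap s^{-1}As$ of $B$ into $B$, so $B$ is commensurated. Its modular homomorphism is $\rho|_W$.

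(3)$\Rightarrow$(1). Consider the atomless means on $B\otimes\Qb$ for which $jB$ is conull for every $j\geq1$. They form a compact convex set that is invariant under $\GL(B\otimes\Qb)$. It is nonempty, since it contains the cluster points of the point masses at $j!\,b$ for $b\in B\setminus\{0\}$. The image of the modular homomorphism is amenable, so it fixes such a mean $m$. View $m$ as a mean on $G$. Conjugation by any $s\in G$ agrees with the modular image of $s$ on some $jB$, so $m$ is conjugation invariant.
\end{proof}

\begin{exs}
We use the construction of Leary and Minasyan \cite{LM}. Given $R_1,\dots,R_l\in\mathrm{SO}(n,\Qb)$, the multiple HNN extension
\[
G=\langle\,\Zb^n,t_1,\dots,t_l\mid t_iat_i^{-1}=R_ia\ \text{ for }a\in\Zb^n\cap R_i^{-1}\Zb^n\,\rangle
\]
acts geometrically on $\Rb^n\times T$, where $T$ is the Bass--Serre tree and $t_i$ acts on $\Rb^n$ as $R_i$. In both cases below, the action is minimal and has no fixed point at infinity, so Lemma~\ref{lem:elementary} applies.

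Take $n=2$ and a single rotation of angle $\arccos(3/5)$. There is no finite orbit at infinity, but the circle $\partial\Rb^2$ is invariant, so $G$ is inner amenable. Circles therefore cannot be omitted from the definition of an elementary action.

Take $n=3$ and rotations of the same angle about two coordinate axes. They generate a dense subgroup of $\mathrm{SO}(3)$, so the action is non-elementary and $G$ is not inner amenable. Here $T$ is $20$-regular, and the inner amenable group $\Zb^3\times F_{10}$ acts geometrically on the same space. So the inner amenability of a \cat group is not determined by the space on which it acts.
\end{exs}

\begin{thebibliography}{99}

\bibitem{AB} S.~Adams and W.~Ballmann, \emph{Amenable isometry groups of Hadamard spaces}, Math. Ann. \textbf{312} (1998), 183--195.

\bibitem{BIP} R.~Boutonnet, A.~Ioana, and J.~Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 445--482.

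\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{BM} M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

\bibitem{CL} P.-E. Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010), 1--21.

\bibitem{CM} P.-E. Caprace and N.~Monod, \emph{Erratum and addenda to ``Isometry groups of non-positively curved spaces: discrete subgroups''}, arXiv:1908.10216.

\bibitem{CLS} N.~Cavallucci, A.~Lytchak, and S.~Stadler, \emph{Rank rigidity at infinity}, arXiv:2612.35211.

\bibitem{DKE} C.~Ding and S.~Kunnawalkam Elayavalli, \emph{Proper proximality among various families of groups}, arXiv:2107.02917.

\bibitem{DGLL} B.~Duchesne, Y.~Glasner, N.~Lazarovich, and J.~L\'ecureux, \emph{Geometric density for invariant random subgroups of groups acting on CAT(0) spaces}, Geom. Dedicata \textbf{175} (2015), 249--256.

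\bibitem{DTW} B.~Duchesne, R.~Tucker-Drob, and P.~Wesolek, \emph{CAT(0) cube complexes and inner amenability}, Groups Geom. Dyn. \textbf{15} (2021), 371--411. Numbering follows arXiv:1903.01596.

\bibitem{Ef} E.~G. Effros, \emph{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem{El} R.~Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{HHL} C.~Horbez, J.~Huang, and J.~L\'ecureux, \emph{Proper proximality in non-positive curvature}, arXiv:2005.08756.

\bibitem{KM} A.~Karlsson and G.~A. Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. \textbf{208} (1999), 107--123.

\bibitem{Kl} B.~Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. \textbf{231} (1999), 409--456.

\bibitem{Le} I.~J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. \textbf{6} (2013), 251--284.

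\bibitem{LM} I.~J. Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. \textbf{25} (2021), 1819--1860.

\bibitem{LS} A.~Lytchak and V.~Schroeder, \emph{Affine functions on CAT($\kappa$)-spaces}, Math. Z. \textbf{255} (2007), 231--244.

\bibitem{Mo} N.~Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. \textbf{19} (2006), 781--814.

\bibitem{OTY} D.~Osin, K.~Toyosawa, and Z.~Yang, \emph{A paradoxical route from hyperbolic geometry to proper proximality}, arXiv:2609.21896.

\bibitem{Ra} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, New York, 1972.

\bibitem{Ru} K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata \textbf{84} (2001), 81--99.

\bibitem{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. \textbf{338} (2003), 357--390.

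\bibitem{Ti} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{TD} R.~Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, Duke Math. J. \textbf{169} (2020), 2571--2628.

\end{thebibliography}

\end{document}
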